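\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\sm}{\setminus}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Spectral geometries via a common eigenbasis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

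\begin{abstract}
A short proof is given of Buyalo's theorem that every spectral geometry on a
compact metric space is a direct sum of two-point spectral triples. The theorem
is read off from a single orthonormal basis, and one of the four axioms is shown
to be redundant. Direct proofs of the accompanying theorems on deformations and
dimension are also given.
\end{abstract}

\section{Introduction}

Spectral geometries on a compact metric space $X$ go back to Buyalo \cite{Bu1}.
They are spectral triples in the sense of Connes \cite{Co}, assembled from a
discrete set of pairs of points of $X$. Such triples were also studied by
Christensen and Ivan \cite{CI} and by Kellendonk and Savinien \cite{KS}. The main
theorem on their structure, \cite[Theorem~2.6]{Bu2}, says that four operator
axioms force a triple to be of this form. The only proof known to us is the
original one, which rests on a lemma about maximal open null sets of a spectral
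measure.

In sect.~\ref{sect:axioms}, we prove this theorem by diagonalizing commuting
projectors in finite dimension. The lemma and the third axiom are not needed, and
the isomorphism is written down explicitly. This section is the main content of
the paper and does not depend on the rest.

The remaining four theorems of \cite{Bu2} are treated in
sect.~\ref{sect:deformations} and \ref{sect:dimension}. There, we remove the
connectedness assumption from the theorem on deformations, and we find the sharp
density condition under which the dimension of a geometry dominates the upper box
dimension of $X$. No result of \cite{Bu1} or \cite{Bu2} is used in the proofs.

\section{Structure of spectral geometries}
\label{sect:axioms}

\subsection{The model triple}

Throughout, $X$ is a compact metric space, $\De\subset X^2$ is the diagonal, and
$\cA$ is the algebra of Lipschitz functions on $X$. For $z=(x,x')\in X^2$, we
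write $|z|=|xx'|$ for the distance from $x$ to $x'$, and $\ga z=(x',x)$. Consider
a set $B\subset X^2\sm\De$ such that
\begin{itemize}
 \item[(a)] $\ga B=B$;
 \item[(b)] $B_t=\{z\in B:|z|\ge t\}$ is finite whenever $t>0$,
\end{itemize}
and a function $m:B\to\N$ which is symmetric, $m\circ\ga=m$. The triple
$M(B,m)=\{\cA,\cH',ds'\}$ acts in the Hilbert sum
$\cH'=\bigoplus_{z\in B}\C^{m(z)}$ by
$$(\pi'(a)\xi)(z)=a(y)\,\xi(z),\qquad (ds'\xi)(z)=|z|\,\xi(\ga z),
  \qquad z=(y,y')\in B.$$

\subsection{The axioms}

Following \cite{Bu2}, a triple $\{\cA,\cH,ds\}$ is called a {\em spectral
geometry} if $\cA$ acts in the Hilbert space $\cH$ by an involutive
representation $\pi$, the operator $ds$ is compact, self-adjoint and injective,
and axioms (i)--(iv) below hold.
\begin{itemize}
 \item[(i)] There is a spectral (projector-valued) measure $P$ on $X^2$ with
 $\pi(a)=\int a(x)\,dP(x,x')$ for $a\in\cA$. Equivalently, $\pi$ extends to an
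 involutive representation of $C(X^2)$.
 \item[(ii)] $ds\,P(A)=P(\ga A)\,ds$ for all Borel sets $A\subset X^2$.
\end{itemize}
As usual, $P(X^2)=1$. (The theorem below requires this convention, because
$\pi'(1)=1$.)

If $\la>0$ and $\la^2$ is an eigenvalue of $ds^2$, we denote its eigenspace by
$L_\la$. Let $A_\la$ be the union of the open sets $A\subset X^2$ with
$P(A)\cH\perp L_\la$, and let $\La_\la=X^2\sm A_\la$. For every such $\la$ one
requires:
\begin{itemize}
 \item[(iii)] $P(A_\la)\cH=L_\la^\perp$;
 \item[(iv)] $|z|=\la$ for all $z\in\La_\la$.
\end{itemize}
The {\em support} of the geometry is $B=\bigcup_\la\La_\la$.

The model $M(B,m)$ satisfies the axioms: there $P(A)$ is multiplication by the
indicator of $A$, and $\La_\la=\{z\in B:|z|=\la\}$.

\subsection{The structure theorem}

\begin{thm}[{\cite[Theorem~2.6]{Bu2}}]\label{thm:main}
Suppose that $\{\cA,\cH,ds\}$ satisfies axioms {\rm(i), (ii)} and {\rm(iv)}; in
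particular, it may be any spectral geometry on $X$. Then its support $B$ lies in
$X^2\sm\De$ and has properties {\rm(a), (b)}. Moreover, there are a symmetric
function $m:B\to\N$ and a unitary operator $U$ from $\cH$ onto the space $\cH'$
of $M(B,m)$ such that
$$U\pi(a)=\pi'(a)U\quad(a\in\cA),\qquad U\,ds=ds'\,U.$$
\end{thm}

The idea is that a common eigenvector of the projectors $P(A)$ sits at a single
point of $X^2$, and that $\cH$ has a basis of such vectors.

\begin{proof}
{\em A basis.} The space $\cH$ is the orthogonal sum of the finite-dimensional
spaces $L_\la$. By (ii) applied twice, the projectors $P(A)$ commute with $ds^2$,
so they preserve each $L_\la$. They also commute with each other, so they can be
diagonalized there simultaneously. This gives an orthonormal basis $\{e_i\}$ of
$\cH$ with $e_i\in L_{\la_i}$ and $P(A)e_i\in\{0,e_i\}$ for all $A$.

The probability measure $(P(\cdot)e_i,e_i)$ takes only the values $0$ and $1$.
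Open null sets cannot cover the compact space $X^2$, so all open balls about some
point $z_i$ have measure $1$. Shrinking them, we see that $\{z_i\}$ has measure
$1$. Thus
\begin{equation}\label{eq:basis}
 P(A)e_i=e_i\ \text{ if }z_i\in A,\qquad P(A)e_i=0\ \text{ if }z_i\notin A.
\end{equation}

{\em The support.} By \eqref{eq:basis}, $P(A)\cH\perp L_\la$ exactly when $A$
misses the set $\{z_i:\la_i=\la\}$. This set is finite, hence closed, and so it
is $\La_\la$. Therefore $B$ is the set of all $z_i$, and (iv) reads
$|z_i|=\la_i$. Since $\la_i>0$, the set $B$ misses $\De$. Since $ds$ is compact,
only finitely many indices have $\la_i\ge t$, which gives (b).

{\em The isomorphism.} Let $\cH_z=P(\{z\})\cH$ be the span of the finitely many
$e_i$ with $z_i=z$. Then $\cH=\bigoplus_{z\in B}\cH_z$, and on $\cH_z$, where
$z=(y,y')$, we have $\pi(a)=a(y)$ and $ds^2=|z|^2$. Hence $J_z=|z|^{-1}ds$ is
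isometric on $\cH_z$. By (ii), it maps $\cH_z$ into $\cH_{\ga z}$, and
$J_{\ga z}J_z=1$. This proves (a) and the symmetry of $m(z):=\dim\cH_z$.

From each pair $\{z,\ga z\}\subset B$ select one point $z$, take any unitary
$U_z:\cH_z\to\C^{m(z)}$, and put $U_{\ga z}=U_zJ_{\ga z}$. As $J_{\ga z}J_z=1$,
this relation then holds for every $z\in B$. The unitary operator
$U=\bigoplus_zU_z$ intertwines $\pi$ and $\pi'$, and for $\xi=\sum_z\xi_z$ with
$\xi_z\in\cH_z$ we get
$$(U\,ds\,\xi)(z)=|z|\,U_zJ_{\ga z}\xi_{\ga z}=|z|\,U_{\ga z}\xi_{\ga z}
  =(ds'\,U\xi)(z).\qedhere$$
\end{proof}

\begin{cor}\label{cor:redundant}
Axiom {\rm(iii)} follows from the other three.
\end{cor}

\begin{proof}
We have $z_i\in\La_\la$ if and only if $\la_i=\la$. Now apply \eqref{eq:basis}
with $A=A_\la$.
\end{proof}

\begin{rem}
In \cite[Lemma~2.7]{Bu2}, one shows by approximation with compact subsets that
$P(A_\la)$ kills $L_\la$, and then by a maximality argument with disjoint
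neighborhoods that $\La_\la$ is finite. Axiom (iii) is invoked next to decompose
$L_\la$. Formula \eqref{eq:basis} replaces these three steps. The pairing of
$\cH_z$ with $\cH_{\ga z}$ by $ds$ is as in \cite{Bu2}, where the construction of
$U$ is left to the reader. Simultaneous diagonalization and the fact about
$0$--$1$ measures are, of course, classical. For the triple defined by a scalar
measure on $X^2\sm\De$, it is noted in \cite{KS} that compactness of the
resolvent forces the measure to be discrete.
\end{rem}

\section{Convergence of bounded deformations}
\label{sect:deformations}

\subsection{Density and Connes metrics}

By Theorem~\ref{thm:main}, we may take $M=M(B,m)$ from now on. Let $|zb|$ denote
the maximum metric on $X^2$. The {\em density} of $M$ is
$$\dens M=\inf_{z\in X^2\sm\De}\ \sup_{b\in B}|z|/|zb|.$$
Restricting the infimum to $0<|z|\le r$ and letting $r\to0$, one obtains the
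{\em local density} $\dens_{\loc}M$. If $\dens M>2$, there is $\al<1/2$ such that
for any $x\ne x'$
\begin{equation}\label{eq:dens}
 |xy|,\ |x'y'|\le\al|xx'|\quad\text{for some }(y,y')\in B.
\end{equation}
If $\dens_{\loc}M>2$, the same is true for $0<|xx'|\le r$ with some $r>0$.

A {\em bounded deformation} is a symmetric function $\rho$ on $B$ for which
$\rho(z)/|z|$ lies between two positive constants. It defines the operator
$(ds_\rho\xi)(z)=\rho(z)\xi(\ga z)$. The condition
$\|[ds_\rho^{-1},\pi(a)]\|\le1$ on $a\in\cA$ amounts to
$|a(y)-a(y')|\le\rho(y,y')$ on $B$, and we call such functions
{\em $\rho$-admissible}. The {\em Connes metric} $d_\rho(x,x')$ is the supremum
of $|a(x)-a(x')|$ over them. In view of (b), convergence of deformations in the
compact-open topology of \cite{Bu2} is pointwise convergence on $B$.

\subsection{Uniform convergence}

The next statement contains \cite[Theorem~3.3]{Bu2}, where $M$ is also assumed to
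be connected and the conclusion is Hausdorff--Gromov convergence. In place of
incidence graphs, we use compactness of a set of Lipschitz functions, a standard
tool for Connes metrics (see \cite{Ri}, \cite{CI}).

\begin{thm}\label{thm:deformation}
Let $\dens M>2$, and let $\rho_i\to\rho_0$ be a pointwise convergent sequence of
bounded deformations with $\rho_0(z)\le\rho_i(z)\le C|z|$ on $B$. Then
$d_{\rho_i}\to d_{\rho_0}$ uniformly on $X^2$, and hence in the
Hausdorff--Gromov sense.
\end{thm}

\begin{proof}
As in \cite[Lemma~2.1]{Bu2}, for a $\rho_i$-admissible function $a$ property
\eqref{eq:dens} gives
$$|a(x)-a(x')|\le C|yy'|+2\al\Lip(a)|xx'|
  \le\bigl(C(1+2\al)+2\al\Lip(a)\bigr)|xx'|.$$
Thus $\Lip(a)\le C(1+2\al)/(1-2\al)$.

Clearly $d_{\rho_i}\ge d_{\rho_0}$. If the convergence is not uniform, then for
some $\ep>0$, along a subsequence, there are points $x_i,x_i'$ and
$\rho_i$-admissible functions $a_i$ with
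$$|a_i(x_i)-a_i(x_i')|>d_{\rho_0}(x_i,x_i')+\ep.$$
Subtracting constants and using the Arzel\`a--Ascoli theorem, we may assume that
$a_i\to a$ uniformly. The limit $a$ is Lipschitz and $\rho_0$-admissible. So the
left-hand side is at most $d_{\rho_0}(x_i,x_i')+2\max|a_i-a|$, a contradiction.
\end{proof}

\section{Estimates for the dimension}
\label{sect:dimension}

\subsection{Counting eigenvalues}

Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $|ds|$ with multiplicity, and
let $n(t)$ be the number of those that are at least $t$. Denoting by $Y_t$ the
projection of $B_t$ to $X$, we have $|Y_t|\le|B_t|\le n(t)$.

The Dixmier trace $\tr_\om(|ds|^p)$ is a generalized limit of the sequence
$(\mu_1^p+\dots+\mu_k^p)/\log k$ if this sequence is bounded, and is $\infty$
otherwise. We only use that a generalized limit lies between the lower and the
upper limit. The {\em dimension} of $M$ is
$\dim M=\inf\{p>0:\tr_\om(|ds|^p)=0\}$. If $\tr_\om(|ds|^p)<\infty$, then
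$k\mu_k^p\le C\log(1+k)$ for all $k$, whence $n(t)t^p\le C\log(1+n(t))$. This
yields the following part of a formula from \cite{Bu1}:
\begin{equation}\label{eq:count}
 \limsup_{t\to0}\frac{\log n(t)}{\log(1/t)}\le\dim M.
\end{equation}

\subsection{Hausdorff measures}

Put $\de(t)=\max_{x\in X}\dist(x,Y_t)$ and $\nu=\limsup_{t\to0}\de(t)/t$. The
Hausdorff measure $H^p$ is defined by sums of $p$-th powers of diameters. The
following is \cite[Theorem~4.4]{Bu2}, whose constant is misprinted there as
$2\nu^p$. The original proof perturbs $ds$ to make its spectrum simple. We avoid
this by counting slightly above each eigenvalue.

\begin{thm}\label{thm:hausdorff}
If $\nu<\infty$ and $p>0$, then $H^p(X)\le(2\nu)^p\tr_\om(|ds|^p)$. For $\nu=0$,
this means that the trace is infinite unless $H^p(X)=0$.
\end{thm}

\begin{proof}
If $B$ is finite, then $\de(t)$ is constant for small $t$, hence zero. So $X$ is
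finite and $H^p(X)=0$. Otherwise, fix $c>\nu$ and $\theta>1$ with $\theta\nu<c$,
and put $t=\theta\mu_k$. For large $k$, we have $\de(t)\le c\mu_k$ and
$|Y_t|\le n(t)<k$. Thus $k$ balls of radius $c\mu_k$ cover $X$, and
$$H^p(X)\le(2c)^p\liminf_{k\to\infty}k\mu_k^p\le(2c)^p\tr_\om(|ds|^p),$$
the last step by comparison with the harmonic series. Now let $c\to\nu$.
\end{proof}

\subsection{Quasi-homogeneous spaces}

Suppose that $X$ is {\em $q$-quasi-homogeneous}: for each $\de>0$ it has a
$\de$-net with at most $C(R/\de)^q$ points in any ball of radius $R\ge\de$, where
$C$ is a fixed constant. For \cite[Theorem~4.9]{Bu2}, we keep the original
construction and only shorten the count.

\begin{thm}\label{thm:homogeneous}
Such a space carries a spectral geometry $M$ with $\dens_{\loc}M=\infty$ and
$\dim M\le q$.
\end{thm}

\begin{proof}
Let $S_k$ be the net for $\de=2^{-k}$, $k\ge1$. Let $B$ be the union of the sets
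$\{z\in S_k^2:0<|z|\le k2^{-k}\}$. The $k$-th set has $O(2^{kq}k^q)$ elements, so
$\sum_{z\in B}|z|^p<\infty$ for $p>q$. Hence (b) holds, and $M=M(B,1)$ has
dimension at most $q$.

For $z\notin\De$ with $|z|$ small, take the largest $k$ with
$|z|\le(k-2)2^{-k}$. Then $|z|>(k-1)2^{-k-1}$, and $k\to\infty$ as $|z|\to0$.
Choose $b\in S_k^2$ with $|zb|\le2^{-k}$. Once $k\ge5$, we have
$0<|b|\le k2^{-k}$. So $b\in B$ and $|z|/|zb|\ge(k-1)/2$.
\end{proof}

\subsection{Upper box dimension}

Let $N_t$ be the minimal cardinality of a cover of $X$ by sets of diameter at
most $2t$, so that $\overline{\dim}_BX=\limsup_{t\to0}\log N_t/\log(1/t)$. The
{\em spectral dimension} $\dim_SX$ is the lower limit of $\dim M$ as
$\dens_{\loc}M\to\infty$.

The inequality below is obtained in \cite[Theorem~4.15, Remark~4.16]{Bu2} for
local density at least $4$, and in \cite[Theorem~3.2]{CI} for a particular triple
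on a connected space. Pairing each point of a net with its nearest neighbor is
Buyalo's idea. His analysis of isolated points and clusters is replaced here by
discarding a bounded number of points.

\begin{thm}\label{thm:box}
If $\dens_{\loc}M>2$, then $\dim M\ge\overline{\dim}_BX$. In particular,
$\dim_SX\ge\overline{\dim}_BX$.
\end{thm}

\begin{proof}
We may assume that $X$ is infinite. Take $\al<1/2$ and $r>0$ such that
\eqref{eq:dens} holds for $0<|xx'|\le r$. For small $t$, let $S\subset X$ be a
maximal set with mutual distances at least $t$; then $N_t\le|S|$. For $x\in S$,
let $x'$ be a nearest other point of $S$.

The points $x\in S$ with $|xx'|>r$ are more than $r$ apart, so there are at most
$N_{r/2}$ of them. To each remaining $x$, assign a pair $(y,y')\in B$ by
\eqref{eq:dens}. Then $|yy'|\ge(1-2\al)t$. Distinct points $x,w$ receive distinct
pairs, since a common $y$ would give
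$$|xw|\le\al(|xx'|+|ww'|)\le2\al|xw|<|xw|.$$
Therefore $N_t\le N_{r/2}+n((1-2\al)t)$, and \eqref{eq:count} completes the
proof.
\end{proof}

\begin{rem}
The bound $2$ is sharp. On $X=[0,1]$, take a dense sequence $y_k$, $k\ge1$, and
points $y_k'$ with $|y_ky_k'|=2^{-k}$. Let $B$ consist of the pairs $(y_k,y_k')$
and $(y_k',y_k)$. Then $\dim M(B,1)=0$. On the other hand, $B$ accumulates at
every point of $\De$, and approximating $(x,x')$ by the diagonal point over the
midpoint of $x$ and $x'$ shows that the density is at least $2$.
\end{rem}

\end{document}
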